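\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\size}[1]{\lVert #1\rVert}

\begin{document}

\title{Construction of a Finitely Generated Simple Principal Ideal Domain Using Invertible Binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely presented algebra over the real numbers that is a simple principal ideal domain and is not a division ring. Its Gelfand--Kirillov dimension is $2$, the least possible. The construction works over every complete valued field that carries a quaternion division algebra, in particular over every local field other than $\mathbb{C}$. The algebra is a quadratic extension of a quantum torus in which a large family of binomials is invertible. We prove an approximation theorem for the resulting group of units and deduce that all one-sided ideals are principal.
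\end{abstract}

\section{Introduction}

The purpose of this paper is to exhibit a simple principal ideal domain, other than a division ring, that is finitely generated as an algebra over a field. By a \emph{principal ideal domain} we mean a domain in which all right ideals and all left ideals are principal.

The familiar noncommutative principal ideal domains are of two kinds. Some, like the polynomial ring $\mathbb{H}[x]$ over the quaternions, are finite modules over their centers. Others, like $\mathbb{C}(x)[d/dx]$, are simple, but are obtained by inverting infinitely many elements and are not finitely generated. Finitely generated simple \emph{Dedekind} domains are plentiful. The first Weyl algebra and the quantum torus are examples \cite{McConnellPettit}. Goodearl and Stafford \cite{GoodearlStafford} proved that over an uncountable algebraically closed field every finitely generated noncommutative Dedekind domain is simple. However, the Weyl algebra and the quantum torus have stably free right ideals that are not principal \cite{Stafford}. So it is not enough to control the class group, which for a simple Dedekind domain can be any abelian group \cite{Smertnig}.

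This leaves two questions. Can a finitely generated simple Dedekind domain, other than a division ring, be a principal ideal domain? Must a finitely generated principal ideal domain satisfy a polynomial identity if the ground field is uncountable, or if its growth is polynomial? The closest earlier example we know is the recent counterexample to the Kurosh problem \cite{OpenAI}. It is a division ring, finitely generated and infinite dimensional over its countable center.

We answer the first question positively, and both forms of the second negatively. Over $\mathbb{R}$ the example is the algebra with generators $i,j,z,w$ and relations
\begin{gather*}
i^2=j^2=-1,\qquad ij=-ji,\qquad iz=zi,\qquad iw=wi,\\
zw=qwz,\qquad zjz=j,\qquad wjw=j,
\end{gather*}
where $0<q<1$. There are similar examples over $\mathbb{Q}_p$ and $\mathbb{F}_p((t))$, and hence in every characteristic. The construction needs a quaternion division algebra and an inverse function theorem. It says nothing about algebraically closed fields or about $\mathbb{Q}$.

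Our method is modelled on Eichler's theorem on ideal classes of indefinite quaternion orders, in the form where it is derived from strong approximation \cite{Eichler}, \cite{Swan}. A maximal right ideal is the annihilator of a vector in a simple module. If two vectors differ by a unit of the ring, their annihilators are isomorphic. So a ring with enough units has few ideal classes. For instance, the $2\times2$ matrices over the Weyl algebra form a principal ideal ring \cite{Webber}. A domain has no elementary matrices, and in our ring their place is taken by the invertible binomials $1+cz^nj$ and $1+cw^nj$.

Here is the simplest case. Let $e$ be an eigenvector of $z$ whose annihilator is principal, and consider $e(1+w)$. The binomial $1+w$ is not invertible, but $1+wj$ is. The summands $e$ and $ew$ have different eigenvalues, and we find a unit that fixes the first and multiplies the second by $j$:
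\[
e+ew\ \longmapsto\ e+ewj=e(1+wj).
\]
Hence the annihilator of $e(1+w)$ is principal too. Three points need attention in general.
\begin{itemize}
\item An arbitrary right ideal has no evident connection with eigenvectors of $z$.
\item The units act only through a bounded group on eigenvalues of absolute value $1$.
\item Eigenvalues may be multiple, and need not lie in the ground field.
\end{itemize}

The ring is defined in Section~\ref{basic}. The first point is settled by division with remainder in a localization (Section~\ref{division}). In Section~\ref{units} we prove the approximation theorem away from absolute value $1$. In Section~\ref{annihilators} we move each vector into the range where this theorem applies and reduce it to a standard form. This gives the main result, Theorem~\ref{main}. Section~\ref{consequences} treats some countable fields and group algebras.

\section{Basic definitions}
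\label{basic}

Let $k$ be a field that is complete with respect to a nontrivial absolute value, archimedean or not. The absolute value extends uniquely to every finite extension of $k$. We assume that there is a quaternion division algebra $H$ with center $k$. In any characteristic we can write
\[
H=K\oplus Kj,\qquad j^2=\gamma,\qquad jc=\bar cj\quad(c\in K).
\]
Here $K/k$ is a separable quadratic extension with conjugation $c\mapsto\bar c$, and $\gamma\in k$ is not of the form $c\bar c$. Fix $\eta\in K$ with $0<|\eta|<1$, and put $q=\eta\bar\eta$. Modules are right modules unless stated otherwise.

Let $T$ be the quantum torus over $K$, that is, the $K$-algebra generated by $z^{\pm1},w^{\pm1}$ with $zw=qwz$. It has the basis $z^mw^n$, $m,n\in\mathbb{Z}$. Since $q$ is not a root of unity, $T$ is a simple Noetherian domain of Gelfand--Kirillov dimension $2$ (see \cite{McConnellPettit}). Since $q\in k$, there is an automorphism $\tau$ of $T$ of order two with
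\[
\tau(z)=z^{-1},\qquad\tau(w)=w^{-1},\qquad\tau(c)=\bar c\quad(c\in K).
\]

\begin{definition}
We put $R=T\oplus Tj$, where $j^2=\gamma$ and $ja=\tau(a)j$ for $a\in T$.
\end{definition}

Thus $R$ is generated by $H$ and two elements $z,w$ commuting with $K$, with defining relations
\begin{equation}
\label{relations}
zw=qwz,\qquad zjz=j,\qquad wjw=j.
\end{equation}
The last two relations force $z$ and $w$ to be invertible. In particular, $R$ is a finitely presented $k$-algebra.

\begin{example}
For $k=\mathbb{R}$, $K=\mathbb{C}$ and $\gamma=-1$ we get the algebra of the introduction. For a non-archimedean local field we can take $K$ unramified and $\gamma$ a uniformizer. For $k=F((t))$, where $F$ has a separable quadratic extension $F'$, we can take $K=F'((t))$ and $\gamma=t$.
\end{example}

We will use the subrings
\[
P=K[z^{\pm1}],\qquad A=P\oplus Pj.
\]
Note that $R=\bigoplus_{n\in\mathbb{Z}}Aw^n$ is a free left $A$-module.

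\begin{lemma}
\label{elementary}
\begin{enumerate}
\item[(1)] The algebra $R$ is simple and Noetherian, of Gelfand--Kirillov dimension $2$.
\item[(2)] It is isomorphic to its opposite algebra.
\item[(3)] It has an automorphism $\varphi$ that fixes $K$ and $w$ and satisfies $\varphi(z)=\eta^{-1}z$, $\varphi(j)=wj$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ring $R$ is a finite $T$-module on both sides, so only simplicity needs proof. For $x=a+bj$ and $c\in K\setminus k$ we have $cx-xc=(c-\bar c)bj$. Hence an ideal containing $x$ contains $a$ and $b$. So a nonzero ideal has nonzero intersection with the simple ring $T$, and contains $1$.

(2) Interchanging $z$ and $w$, fixing $K$ and $j$, and reversing products preserves the defining relations.

(3) We have $(wj)^2=\gamma$, $(wj)c=\bar c(wj)$, $w(wj)w=wj$, and
\[
(\eta^{-1}z)(wj)(\eta^{-1}z)=q^{-1}zwjz=w\,zjz=wj.
\]
The other relations are clearly preserved. The resulting endomorphism is surjective, and it is injective by (1).
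\end{proof}

\begin{lemma}[Invertible binomials]
\label{binomials}
Let $y\in\{z,w\}$, $n\in\mathbb{Z}$, and let $b,c\in K$ be not both zero. Then $b+cy^nj$ is a unit of $K[y^{\pm1}]\oplus K[y^{\pm1}]j$.
\end{lemma}
\begin{proof}
Its product with $\bar b-cy^nj$, in either order, equals $b\bar b-\gamma c\bar c\in k^\times$.
\end{proof}

\begin{definition}
Let $\fp$ be a maximal ideal of $P$. The field $L_\fp=P/\fp$ is a finite extension of $k$. The \emph{size} $\size{\fp}$ is the absolute value of the image of $z$ in $L_\fp$.

For a $P$-module $S$ put $S_\fp=\{x\in S\mid x\fp=0\}$. We call $S$ a \emph{weight module} if $S=\bigoplus_\fp S_\fp$. The \emph{weights} of a vector are the ideals $\fp$ at which it has a nonzero component.
\end{definition}

Weight modules are just the semisimple $P$-modules, so their submodules and quotients are weight modules. If a unit $g$ of $R$ normalizes $P$, we write $\fp^g=g^{-1}\fp g$. Then $S_\fp\, g=S_{\fp^g}$ in every $R$-module $S$. By \eqref{relations} and the uniqueness of the extended absolute value,
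\begin{equation}
\label{sizes}
\size{\fp^{w}}=|q|^{-1}\size{\fp},\qquad \size{\fp^{j}}=\size{\fp}^{-1}.
\end{equation}

\begin{definition}
Two vectors $v,v'$ of an $R$-module are \emph{equivalent}, written $v\sim v'$, if $v'=vg$ for a unit $g$ of $R$. A simple $R$-module is \emph{admissible} if the annihilator of each of its vectors is a principal right ideal.
\end{definition}

Since $\Ann(vg)=g^{-1}\Ann(v)$, having a principal annihilator depends only on the equivalence class of a vector. The \emph{twist} of a module by an automorphism $\psi$ of $R$ is the same group with the action $x*r=x\psi(r)$. Twisting preserves simplicity and admissibility.

\section{Division with remainder. The reduction of right ideals to simple modules}
\label{division}

\subsection{Rings graded by the infinite dihedral group}

The next lemma is essentially Cohn's observation that a free product of two quadratic extensions of a skew field is a principal ideal domain \cite{Cohn}. We include a direct proof.

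\begin{lemma}
\label{dihedral}
Let a ring $\Lambda$ contain a field $F$ and units $y,j$ that normalize $F$, with $jyj^{-1}=y^{-1}$ and $j^2\in F$. Suppose that the elements $y^n$, $y^nj$ $(n\in\mathbb{Z})$ form a right $F$-basis of $\Lambda$, and that $\alpha+y^nj$ is a unit for all $\alpha\in F$, $n\in\mathbb{Z}$. Then $\Lambda$ is a domain and all its right ideals are principal.
\end{lemma}
\begin{proof}
Number the basis by $u_{2n}=y^n$ and $u_{1-2n}=y^nj$. The support of an element of $\Lambda$ is then a finite subset of $\mathbb{Z}$. Right multiplication by $y^n$ moves supports by $m\mapsto m+2n$. Right multiplication by $y^nj$ moves them by $m\mapsto1-2n-m$. For $f\ne0$ let $m_0$ and $m_1$ be the least and the greatest element of its support, and call $m_1-m_0$ the width of $f$.

Suppose the width is odd. Choose $n$ with $1-2n=m_0+m_1$. The support of $fy^nj$ then has the same ends $m_0,m_1$. For a suitable $\alpha\in F$ the coefficient of $u_{m_1}$ in $f(\alpha+y^nj)$ vanishes. So we can decrease the width by multiplying on the right by a unit. It follows that every nonzero element is an element of even width times a unit.

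Suppose the width is even. The supports of $fy^n$ and $fy^nj$ have greatest elements $m_1+2n$ and $1-2n-m_0$. As $n$ varies, these take every integer value exactly once. Hence the elements $fu_m$ are right linearly independent over $F$, that is, $fg\ne0$ for $g\ne0$. Together with the previous paragraph this shows that $\Lambda$ is a domain.

Now let $f$ have least width among the nonzero elements of a right ideal $I$. This width is even. If $0\ne g\in I$, some element $fu_m\alpha$ has the same top term as $g$. Its width does not exceed that of $g$, so $g-fu_m\alpha$ is zero or has smaller width than $g$. By induction, $g\in f\Lambda$.
\end{proof}

Let $\widehat T$ be the skew Laurent ring in $w$ over $K(z)$, with $wzw^{-1}=q^{-1}z$. The automorphism $\tau$ extends to $\widehat T$, and we obtain a ring $\widehat R=\widehat T\oplus\widehat Tj$ containing $R$. The elements $w^n,w^nj$ form a basis of $\widehat R$ over $K(z)$, and of $R$ over $P$, on either side.

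\begin{corollary}
\label{two_rings}
The rings $A$ and $\widehat R$ are domains in which all right ideals are principal. In particular, $R$ is a domain.
\end{corollary}
\begin{proof}
For $A$ we apply Lemmas~\ref{dihedral} and~\ref{binomials} with $F=K$ and $y=z$.

For $\widehat R$ we take $F=K(z)$ and $y=w$. Let $u=w^nj$ and $\alpha\in K(z)$, and put $\alpha'=u\alpha u^{-1}$. Since $u^2=\gamma$, we have
\[
(\alpha+u)(\alpha'-u)=(\alpha'-u)(\alpha+u)=\alpha\alpha'-\gamma.
\]
It remains to show that $\alpha\alpha'\ne\gamma$. We have $\alpha'(z)=\bar\alpha(q^n/z)$, where the bar is applied to the coefficients. There are infinitely many $c\in K$ with $c\bar c=q^n$, namely $c=\eta^nd/\bar d$ for $d\in K^\times$. Choose one that is not a pole of $\alpha$. Then $\alpha'(c)=\overline{\alpha(c)}$, so the value of $\alpha\alpha'$ at $c$ differs from $\gamma$.
\end{proof}

\subsection{How to move a right ideal}

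\begin{lemma}
\label{moving}
Every nonzero right ideal of $R$ is isomorphic, as a module, to a right ideal containing a nonzero element of $P$.
\end{lemma}
\begin{proof}
Let $I=a_1R+\dots+a_rR\ne0$. By Corollary~\ref{two_rings}, $I\widehat R=d\widehat R$ for some $d$. After clearing denominators on the right we may assume that $d\in I$. Write $a_i=db_i$ with $b_i\in\widehat R$, and choose $0\ne f\in P$ such that all $fb_i$ lie in $R$. The map $db\mapsto fb$ embeds $I$ in $R$, and its image contains $f$.
\end{proof}

\begin{proposition}
\label{reduction}
Suppose that, for every maximal ideal $\fp$ of $P$, the module $R/\fp R$ has finite length and admissible composition factors. Then every right ideal of $R$ is principal.
\end{proposition}
\begin{proof}
By Lemma~\ref{moving} it is enough to consider a right ideal $J$ containing some $0\ne f\in P$. Factor $f$ into primes of $P$. As $R$ is a domain, the partial products give a finite filtration of $R/fR$ with quotients of the form $R/\fp R$. So $R/J$ has finite length and admissible composition factors.

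We show that any right ideal $J$ with the last property is principal, by induction on the length of $R/J$. If $J\ne R$, choose $J'\supset J$ with $J'/J$ simple. By induction $J'=aR$, where $a\neq0$. Then $J=a\Ann(v)$, where $v=a+J\in J'/J$. Since $J'/J$ is admissible, $J$ is principal.
\end{proof}

\section{The action of units on weight modules}
\label{units}

\subsection{Units of $A$ with prescribed values}

For a maximal ideal $\fp$ of $P$ define a homomorphism of $k$-algebras $\rho_\fp\colon A\to M_2(L_\fp)$ by
\[
\rho_\fp(\alpha+\beta j)=\begin{pmatrix}\alpha&\beta\\ \gamma\tau(\beta)&\tau(\alpha)\end{pmatrix}\bmod\fp,\qquad\alpha,\beta\in P.
\]
If $S$ is an $A$-module, $x,y\in S_\fp$ and $g\in A$, direct multiplication gives
\begin{equation}
\label{action}
(x+yj)g=x'+y'j,\qquad\text{where }(x',y')=(x,y)\rho_\fp(g).
\end{equation}

\begin{proposition}[Approximation]
\label{approximation}
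Let $\fp_1,\dots,\fp_r$ be maximal ideals of $P$ of sizes different from $1$, such that the $2r$ ideals $\fp_i,\fp_i^{\,j}$ are distinct. For any matrices $h_i\in\SL_2(L_{\fp_i})$ there is a unit $g$ of $A$ with $\rho_{\fp_i}(g)=h_i$ for all $i$.
\end{proposition}
\begin{proof}
Put $L_i=L_{\fp_i}$, $\rho=(\rho_{\fp_1},\dots,\rho_{\fp_r})$, $G=\prod_i\SL_2(L_i)$ and $\Gamma=\rho(A^\times)\cap G$. We show first that $\Gamma$ is open in $G$, and then use a diagonal element to show that $\Gamma=G$. The second step is a standard device for open unbounded subgroups (compare \cite{Prasad}).

We regard $G$ as an analytic group over $k$. Its tangent space at $1$ is $\bigoplus_i\mathfrak{sl}_2(L_i)$, and three of the four entries of each matrix serve as coordinates near $1$. Consider the maps $\kappa\colon k\to\Gamma$ that are given by rational functions and satisfy $\kappa(0)=1$. Let $\fh$ be the $k$-span of their derivatives at $0$. This space is stable under conjugation by $\rho(A^\times)$.

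Let $x=cz^nj$ with $c\in K$. By Lemma~\ref{binomials}, $1+tx$ is a unit of $A$ for every $t\in k$. Commutators have determinant $1$, so
\[
\kappa(t)=\rho\bigl((1+tx)\,z\,(1+tx)^{-1}z^{-1}\bigr)
\]
is one of our maps. Its derivative at $0$ is $\rho(x-zxz^{-1})=\rho((1-z^2)x)$. Hence $\fh\supseteq\rho((1-z^2)Pj)$. The ideals $\fp_i,\fp_i^{\,j}$ have sizes different from $1$, so $1-z^2$ is invertible modulo each of them. By the Chinese remainder theorem,
\[
\rho((1-z^2)Pj)=\rho(Pj)=\bigoplus_i\begin{pmatrix}0&L_i\\L_i&0\end{pmatrix}.
\]

Next, let $X\in\fh$. All conjugates $\rho(1+tx)X\rho(1+tx)^{-1}$ lie in $\fh$. Differentiating at $t=0$ gives $[\rho(x),X]\in\fh$. So $\fh$ contains the commutator of any two elements of $\rho(Pj)$. These commutators include $\operatorname{diag}(l,-l)$ in any single factor, for every $l\in L_i$. Therefore $\fh=\bigoplus_i\mathfrak{sl}_2(L_i)$. This argument is valid in characteristic $2$ as well.

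Choose maps $\kappa_1,\dots,\kappa_d$ whose derivatives form a $k$-basis of $\fh$. The map
\[
k^d\to G,\qquad(t_1,\dots,t_d)\mapsto\kappa_1(t_1)\cdots\kappa_d(t_d),
\]
takes values in $\Gamma$ and has an invertible differential at $0$. By the inverse function theorem over a complete valued field \cite[Part~II]{Serre}, $\Gamma$ contains a neighbourhood of $1$ in $G$.

Finally, let $\varepsilon\in G$ be an elementary matrix in the $i$-th factor and the identity in the others. The $i$-th component of $\rho(z)$ is $\operatorname{diag}(\lambda,\lambda^{-1})$, where $|\lambda|=\size{\fp_i}\ne1$. So $\rho(z)^n\varepsilon\rho(z)^{-n}$ tends to $1$, either as $n\to+\infty$ or as $n\to-\infty$. One of these conjugates lies in $\Gamma$, and hence $\varepsilon\in\Gamma$. Such elements generate $G$.
\end{proof}

\subsection{Changing two components of a vector}

\begin{lemma}[\textbf{Main Lemma}]
\label{main_lemma}
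Let $S$ be an $R$-module that is a weight module. Let $m\in\mathbb{Z}$, $u=w^mj$, and
\[
v=v_0+x+yu,\qquad x,y\in S_\fq.
\]
Suppose that $\fq$ and all weights of $v_0$ have sizes different from $|\eta|^m$, and that neither $\fq$ nor $\fq^u$ is a weight of $v_0$. Then for every $h\in\SL_2(L_\fq)$ we have
\[
v\sim v_0+x'+y'u,\qquad\text{where }(x',y')=(x,y)h.
\]
\end{lemma}
\begin{proof}
We have $\varphi^m(j)=u$ and $\varphi^m(z)=\eta^{-m}z$. Twisting $S$ by $\varphi^m$ keeps its decomposition into weight spaces, divides all sizes by $|\eta|^m$, and makes $j$ act as $u$. So we may assume that $m=0$ and $u=j$.

Consider the pairs $\{\fp,\fp^j\}$, where $\fp$ is $\fq$ or a weight of $v_0$. By \eqref{sizes}, each consists of two different ideals. Choose representatives $\fp_1=\fq,\fp_2,\dots,\fp_r$ of the distinct pairs. Proposition~\ref{approximation} gives a unit $g$ with $\rho_\fq(g)=h$ and $\rho_{\fp_i}(g)=1$ for $i>1$. By \eqref{action}, $g$ fixes $v_0$ and acts on $x+yj$ as required.
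\end{proof}

In particular, under these hypotheses $v_0+x\sim v_0+xu$, because a matrix of determinant $1$ takes $(x,0)$ to $(0,x)$.

\section{Description of the annihilators in simple weight modules}
\label{annihilators}

\subsection{The composition factors of $R/\fp R$}

Fix a maximal ideal $\fp$ of $P$. By \eqref{sizes}, no element $w^n$ with $n\ne0$ fixes $\fp$. Hence at most one of the elements $w^mj$ fixes $\fp$. If one does, we replace $\fp$ by $\varphi^{-m}(\fp)$, which only twists the module $R/\fp R$. So, in checking the hypothesis of Proposition~\ref{reduction}, we may assume that
\begin{equation}
\label{normalized}
\fp^{w^mj}\ne\fp\qquad\text{for all }m\ne0.
\end{equation}

Put $L=L_\fp$. The $A$-module $A/\fp A=L\oplus Lj$ is a weight module of finite length. Since $R$ is a free left $A$-module, $R/\fp R$ has a finite filtration with quotients
\[
S=V\otimes_AR=\bigoplus_{n\in\mathbb{Z}}Vw^n,
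\]
where $V$ runs through the composition factors of $A/\fp A$. Fix such a $V$ and the corresponding weight module $S$. Put
\[
E=V_\fp,\qquad U=\bigoplus_{n\in\mathbb{Z}}Ew^n.
\]
Then $V=E+Ej$, and there are two cases.
\begin{enumerate}
\item[(a)] $\fp^j\ne\fp$. Then $\dim_LE=1$, $V=E\oplus Ej$ and $S=U\oplus Uj$.
\item[(b)] $\fp^j=\fp$. Then $\dim_LE$ is $1$ or $2$, $V=E$ and $S=U$.
\end{enumerate}

\begin{lemma}
\label{induced}
The module $S$ is simple. Every vector of $V$ has a principal annihilator in $R$.
\end{lemma}
\begin{proof}
The weights that occur in $Vw^n$ are $\fp^{w^n}$ and $\fp^{jw^n}$. By \eqref{sizes} and \eqref{normalized}, no weight occurs for two different values of $n$. A nonzero submodule of $S$ contains a nonzero vector with a single weight. So it has nonzero intersection with some $Vw^n$, and hence with $V$. It therefore contains $V$ and equals $S$.

Let $0\ne x\in V$. By Corollary~\ref{two_rings}, its annihilator in $A$ is $pA$ for some $p\in A$. The isomorphism $A/pA\to V$, $1\mapsto x$, induces an isomorphism $R/pR\to S$. So the annihilator of $x$ in $R$ is $pR$.
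\end{proof}

\subsection{How to bring a vector to a standard form}

\begin{lemma}
\label{into_U}
Every vector of $S$ is equivalent to a vector of $U$.
\end{lemma}
\begin{proof}
Only case (a) needs proof. Write $v=x+yj$ with $x,y\in U$. Then $vw^l=xw^l+yw^{-l}j$. If $l$ is large, this is a sum of terms
\[
x_nw^n+y_nw^nj,\qquad x_n,y_n\in E,
\]
over indices $n$ with $\size{\fp^{w^n}}\ne1$. The pairs of weights $\{\fp^{w^n},\fp^{w^nj}\}$ are disjoint for different $n$. Since $\dim_LE=1$, a matrix of determinant $1$ takes $(x_nw^n,y_nw^n)$ to a row whose second entry is zero. We apply Lemma~\ref{main_lemma} with $m=0$ to each term in turn.
\end{proof}

\begin{definition}
The \emph{content} of a vector $\sum_nx_nw^n\in U$, $x_n\in E$, is the $L$-subspace of $E$ spanned by the coefficients $x_n$.
\end{definition}

\begin{proposition}[Transitivity]
\label{transitivity}
Two vectors of $U$ with the same content are equivalent.
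\end{proposition}
\begin{proof}
Let $v=\sum_lx_lw^l\in U$, $n<n'$ and $h\in\SL_2(L)$. We claim that replacing $(x_n,x_{n'})$ by $(x_n',x_{n'}')=(x_n,x_{n'})h$ gives an equivalent vector.

We may multiply both vectors by the same power of $w$. So we may assume that $\size{\fp^{w^l}}>1$ for $l=n$, for $l=n'$, and for all $l$ with $x_l\ne0$. Let $v_0$ be the sum of the terms with $l\ne n,n'$. Put $m=n'-n$, $u=w^mj$ and $\fq=\fp^{w^n}$. Lemma~\ref{main_lemma}, applied to the element $j$, gives
\[
v\sim v_0+x_nw^n+x_{n'}w^{n'}j=v_0+x_nw^n+(x_{n'}w^n)u.
\]
The sizes of $\fq$ and of the weights of $v_0$ exceed $1$, while $|\eta|^m<1$ and $\size{\fq^u}<1$. So Lemma~\ref{main_lemma} applies to $u$ as well. We identify $L$ with $L_\fq$ by $\alpha\mapsto w^{-n}\alpha w^n$, which makes the map $x\mapsto xw^n$ linear. Then
\[
v\sim v_0+x_n'w^n+(x_{n'}'w^n)u=v_0+x_n'w^n+x_{n'}'w^{n'}j.
\]
One more application of the lemma to $j$ removes the final factor $j$. This proves the claim.

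In particular, we may add any $L$-multiple of one coefficient to any other. Let $v$ and $v'$ have the same content, with basis $e_1,\dots,e_s$. Choose distinct indices $n_1,\dots,n_s$ at which both vectors have zero coefficients. Starting from either vector, we first create the coefficient $e_i$ at the index $n_i$, and then use these coefficients to clear all the others. So both vectors are equivalent to $\sum_ie_iw^{n_i}$.
\end{proof}

\begin{corollary}
\label{admissible}
The module $S$ is admissible.
\end{corollary}
\begin{proof}
Let $0\ne v\in S$. By Lemma~\ref{into_U} we may assume that $v\in U$. If the content of $v$ is a line $eL$, then $v\sim e$ by Proposition~\ref{transitivity}.

Otherwise we are in case (b), $\dim_LE=2$, and the content is $E$. Take $0\ne e\in E$. Since $E=eA$, the vectors $e$ and $ej$ span $E$ over $L$. Proposition~\ref{transitivity} and Lemma~\ref{binomials} give
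\[
v\sim e+(ej)w=e(1+w^{-1}j)\sim e.
\]
In both cases $\Ann(v)$ is principal, by Lemma~\ref{induced}.
\end{proof}

\begin{theorem}
\label{main}
Let $k$ be a field that is complete with respect to a nontrivial absolute value and is the center of a quaternion division algebra. Then the finitely presented $k$-algebra $R$ is a simple principal ideal domain of Gelfand--Kirillov dimension $2$. It is not a division ring and satisfies no polynomial identity.
\end{theorem}
\begin{proof}
By Lemma~\ref{elementary} and Corollary~\ref{two_rings}, $R$ is a simple domain of Gelfand--Kirillov dimension $2$. Lemma~\ref{induced} and Corollary~\ref{admissible} verify the hypothesis of Proposition~\ref{reduction}. So all right ideals of $R$ are principal. The same holds for left ideals, by Lemma~\ref{elementary}(2).

Since $R$ is a free left $P$-module, $(z-1)R\ne R$. So $R$ is not a division ring. By Kaplansky's theorem, a simple domain satisfying a polynomial identity is finite dimensional over its center, and hence is a division ring. Thus $R$ satisfies no polynomial identity.
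\end{proof}

\begin{corollary}
Over every local field other than $\mathbb{C}$ there is a finitely presented simple principal ideal domain that is not a division ring.
\end{corollary}

\begin{remark}
The dimension $2$ cannot be lowered. By Bergman's gap theorem \cite{KrauseLenagan}, an algebra of Gelfand--Kirillov dimension less than $2$ has dimension at most $1$. A finitely generated prime algebra of dimension at most $1$ satisfies a polynomial identity \cite{SmallWarfield}.
\end{remark}

\begin{remark}
Some condition on $q$ beyond $|q|\ne1$ is needed. We have $(zwj)^2=q\gamma$. So for $k=\mathbb{R}$ and $q<0$, the relations \eqref{relations} define a ring with zero divisors.
\end{remark}

\section{Countable fields and group algebras}
\label{consequences}

The relations \eqref{relations} make sense over any subfield $k_0$ of $k$ over which our data are defined. By this we mean that $K=K_0\otimes_{k_0}k$ for a quadratic extension $K_0/k_0$, with $\gamma\in k_0$ and $\eta\in K_0$. Denote the resulting $k_0$-algebra by $R_0$. Then $R=R_0\otimes_{k_0}k$.

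\begin{proposition}
\label{descent}
Suppose that every finite system of polynomial equations over $k_0$ that has a solution in $k$ has a solution in $k_0$. Then the conclusions of Theorem~\ref{main} hold for the $k_0$-algebra $R_0$.
\end{proposition}
\begin{proof}
The ring $R_0$ is a subring of the domain $R$. The proof of Lemma~\ref{elementary} and the last paragraph of the proof of Theorem~\ref{main} apply to it unchanged. As $R_0$ is Noetherian, it remains to show that $aR_0+bR_0$ is principal for all $a,b\in R_0$.

By Theorem~\ref{main} there are $d,a',b',r,s\in R$ with
\[
a=da',\qquad b=db',\qquad d=ar+bs.
\]
Expand these five elements in a $k_0$-basis of $R_0$. The three equalities become a finite system of polynomial equations over $k_0$ for the coefficients that occur. A solution in $k_0$ gives a generator of $aR_0+bR_0$.
\end{proof}

The hypothesis holds when $k$ is $\mathbb{R}$ or $\mathbb{Q}_p$ and $k_0$ is the field of algebraic numbers in $k$, since $k_0$ is then an elementary subfield of $k$ (see \cite{PrestelRoquette} for the $p$-adic case). For example, the algebra of the introduction with $q=1/2$ is a simple principal ideal domain already over the real algebraic numbers.

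\begin{corollary}
There is a finitely generated group with a nilpotent subgroup of index $2$ whose real group algebra has a quotient that is a simple principal ideal domain and is not a division ring.
\end{corollary}
\begin{proof}
Take $k=\mathbb{R}$ and the subgroup of $R^\times$ generated by $i,j,z,w$. It spans $R$. The subgroup generated by $i,z,w$ has the central commutator subgroup $\langle q\rangle$, so it is nilpotent. It lies in $T$, is normalized by $j$, and contains $j^2=i^2$. Hence it has index $2$.
\end{proof}

\end{document}
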